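\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Optimal Level Spacing Bounds for a\\ Non-Monotone Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Wegner and Minami estimates with optimal exponents for Spencer's non-monotone random block model, at all energies and for every nonzero hopping strength $\gamma$. In a large rectangle $\Lambda$, the probability that two eigenvalues are within $\delta$ of each other is at most $C|\Lambda|^2\delta\log(2+(\gamma+\delta)^{-1})$. For weak hopping we obtain a matching lower bound, as well as Poisson statistics.
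\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

For the Anderson model with a bounded single-site density, two eigenvalues in a box $\Lambda$ come within $\delta$ of each other with probability at most $C|\Lambda|^2\delta$. This is a consequence of Minami's estimate \cite{Minami,KM}, whose proofs rely on each random variable being coupled to a positive operator of rank one. Much less is known without that structure. Tautenhahn and Veseli\'c \cite{TV} treat sign-changing potentials close to the Anderson potential, and Elgart and Schmidt \cite{ES} treat block models with several random variables per block. For positive perturbations of higher rank, Dietlein and Elgart \cite{DE} prove spacing bounds that decay more slowly than any power of $\delta$.

A basic test case is Spencer's model, which has the block $\big(\begin{smallmatrix}u&1\\1&-u\end{smallmatrix}\big)$ at each lattice point and hopping of strength $\gamma$. The perturbation has rank two, it is indefinite, and each block carries only one random variable. For small $\gamma$, Elgart, Shamis, and Sodin \cite{ESS} proved localization and H\"older continuity of the integrated density of states with any exponent below $\frac12$. They record Spencer's conjecture that the exponent is at least $\frac12$. Imbrie and Mavi \cite{IM}, motivated by the spacing hypothesis in the work \cite{Imbrie} on many-body localization, proved for small $\gamma$ and $\delta\le\gamma^{1/4}/4$ that
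\begin{equation}\label{IMbound}
P\Big(\min_{\alpha\ne\beta}|E_\alpha-E_\beta|<\delta\Big)\le|\Lambda|\exp\big(-b|\log\gamma|^{3/4}|\log\delta|^{1/4}\big).
\end{equation}
We know of no later improvement of (\ref{IMbound}). In this paper we find the true order of the left-hand side for small $\gamma$, and we show that the upper bound persists for all $\gamma$.

The method has two parts. In a suitable basis, each random variable occupies one symmetric pair of off-diagonal entries. Deleting a single row and column therefore removes the variable, while lowering an eigenvalue count by at most one. This makes available the strategy of Combes, Germinet, and Klein \cite{CGK}; principal submatrices were used for the same purpose in \cite{APSSS} for Gaussian matrices. However, averaging over one variable only counts eigenvalues weighted by their derivatives, and these can vanish. Lower bounds on such derivatives were the basis of the Wegner estimate of Erd\H{o}s and Hasler \cite{EH} for random magnetic fields. Here there is no deterministic lower bound. The second part of the method shows instead that a nearly stationary eigenvalue forces the eigenfunction to solve an overdetermined linear system. A dimension count shows that this is unlikely, with a probability exponent that can be made as large as we please.

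We also use the cone property of lattice equations (see e.g.\ \cite{LZ}). For weak hopping we use a weighted form of the positivity that comes from scaling all the random variables at once, as in \cite{Klopp95,KMM}. The Jacobian argument in our lower bound is modeled on Klopp's decorrelation estimates \cite{Klopp11}.

\subsection{Model}

Let $\Lambda$ be a rectangle in $\Z^d$. Let $\{u_x\}$ be iid random variables with a bounded density supported in $[-M,M]$. On $\R^\Lambda\otimes\R^2$ we consider
\begin{equation}
H=\bigoplus_{x\in\Lambda}\begin{pmatrix}u_x&1\\1&-u_x\end{pmatrix}+\gamma J\otimes I_2,
\end{equation}
where $J$ is the nearest-neighbor adjacency matrix of $\Lambda$ and $0\le\gamma\le\Gamma$. The number $\Gamma\ge1$ is fixed but arbitrary. We write $H_D$ for the same operator on another set $D\subset\Z^d$.

Throughout, we use the basis $(1,\pm1)/\sqrt2$ of $\R^2$. As in \cite{IM}, points $x\in\Lambda$ are called \textit{positions}, and each position carries two \textit{sites}, $x+$ and $x-$. Write $\psi(x)=(a_x,b_x)$ and $U=\mathrm{diag}(u_x)$. The two components of $\chi=(H-E)\psi$ are then
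\begin{equation}\label{eqs}
\chi^+=(1-E+\gamma J)a+Ub,\qquad \chi^-=(-1-E+\gamma J)b+Ua .
\end{equation}
The derivative of a simple eigenvalue with respect to $u_x$ is $2a_xb_x$, where $\psi$ is the normalized eigenvector. With $S=\mathrm{diag}((-1)^{|x|})$, the map $(a,b)\mapsto(Sb,-Sa)$ anticommutes with $H$, so the spectrum is symmetric about $0$.

Here $|x|$ is the $\ell^1$ norm, and $B_r(x)=\{y\in\Lambda:|y-x|\le r\}$. We use $|\cdot|$ also for the Euclidean norm on $\R^2$ and the norm of a $2\times2$ block. The diagonal entries of a matrix $A$ are denoted $A_{x\pm}$. Constants $C,c>0$ may depend on $d$, $\Gamma$, the distribution of $u_x$, and any parameters fixed in the statement at hand. They never depend on $\Lambda$, $\gamma$, $E$, or $\delta$.

\subsection{Main Results}

Let $E_1\le\dots\le E_{2|\Lambda|}$ be the eigenvalues of $H$, and let $N(I)$ be the number of them in $I$. The integrated density of states is $\calN(E)=\E\tr[\one_{(-\infty,E]}(H_{\Z^d})]_{00}$. It is the weak limit of $|\Lambda|^{-1}\E\,N((-\infty,E])$ along cubes.

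\begin{theorem}\label{thm:count}
For each $n\ge1$ there is a number $V_n$, depending only on $d$ and $n$, with the following property. Fix $\gamma_0>0$. For $\gamma_0\le\gamma\le\Gamma$, any rectangle with $|\Lambda|\ge V_n$, and any interval $I$,
\begin{equation}\label{minami}
\E\big[N(I)(N(I)-1)\cdots(N(I)-n+1)\big]\le C\big(|\Lambda|\,|I|\big)^n .
\end{equation}
In particular, $\calN$ is Lipschitz continuous for every $\gamma>0$. Furthermore, for $0\le\gamma\le\frac1{6d}$ and any rectangle,
\begin{equation}\label{half}
\E\,N(I)\le C|\Lambda|\,|I|^{1/2}.
\end{equation}
\end{theorem}

This proves Spencer's conjecture for bounded, compactly supported densities. If $\gamma=0$ or $|\Lambda|=1$, the eigenvalues are $\pm\sqrt{1+u_x^2}$, and (\ref{half}) is attained at $\pm1$ for the uniform distribution on $[-1,1]$. So some restriction on $\gamma$ and $\Lambda$ is necessary in (\ref{minami}).

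\begin{theorem}\label{thm:poisson}
Let $\gamma>0$ be sufficiently small, and let $\calN$ be differentiable at $E$ (as it is for almost every $E$). As the cube $\Lambda$ increases to $\Z^d$, the points $|\Lambda|(E_\alpha-E)$ converge in distribution to a Poisson process of intensity $\calN'(E)$.
\end{theorem}

Our main results concern the minimum spacing $\Delta=\min_{\alpha\ne\beta}|E_\alpha-E_\beta|$.

\begin{theorem}\label{thm:upper}
There is a number $V$, depending only on $d$, such that for $0\le\gamma\le\Gamma$, any $\delta>0$, and any rectangle with $|\Lambda|\ge V$,
\begin{equation}\label{upper}
P(\Delta<\delta)\le C|\Lambda|^2\delta\,\log\Big(2+\frac1{\gamma+\delta}\Big).
\end{equation}
For $\gamma\le\frac1{6d}$ one may take $V=10^d$, and in this range every rectangle satisfies
\begin{equation}\label{upperall}
P(\Delta<\delta)\le C|\Lambda|^2\delta\,\log(2+1/\delta).
\end{equation}
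\end{theorem}

Since a probability is bounded by its square root, (\ref{upperall}) gives $P(\Delta<\delta)\le C|\Lambda|\delta^{1/3}$, which already implies (\ref{IMbound}). The next theorem shows that every factor in (\ref{upper}) is needed.

\begin{theorem}\label{thm:lower}
Let $u_x$ be uniform on $[-1,1]$, and let $\gamma,\delta>0$ be smaller than a constant depending only on $d$. If the longest side of $\Lambda$ has at least $10\log(1/\delta)$ points, then
\begin{equation}
P(\Delta<\delta)\ge c\,\min\Big\{1,\ |\Lambda|^2\delta\,\log\frac1{\gamma+\delta}\Big\}.
\end{equation}
\end{theorem}

Theorems \ref{thm:count} and \ref{thm:upper} make no use of localization. For Theorems \ref{thm:poisson} and \ref{thm:lower} we need \cite[Theorem 1.1]{ESS}, with $k=2$, $\alpha=1$, $q=4$ in the notation of that paper. It states that for $\gamma$ sufficiently small, any finite $D\subset\Z^d$, and $\im z\ge0$,
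\begin{equation}\label{fm}
\E\,\big|[(H_D-z)^{-1}]_{xy}\big|^{1/3}\le C\,(C\gamma^{1/3})^{|x-y|}.
\end{equation}
(The theorem is formulated for real $z$ and proved there for complex $z$.)

\subsection{Fundamental Lemma}

Let $I=[E-\delta,E+\delta]$. For $Y\subset\Lambda$, let $H^Y$ be the matrix obtained from $H$ by deleting the rows and columns of the sites $y+$, $y\in Y$. By (\ref{eqs}), $H^Y$ \textit{does not depend on} $\{u_y\}_{y\in Y}$. Put
\begin{equation}
X^Y=\frac{\delta^2}{(H^Y-E)^2+\delta^2},\qquad W^Y_y=\big(X^Y_{y+}X^Y_{y-}\big)^{1/2},
\end{equation}
where $X^Y$ is extended by zero to the deleted sites. Thus $W_y^Y=0$ for $y\in Y$. Finally, let $Q^Y$ be the orthogonal projection onto
\begin{equation}
\calV^Y=\{\psi\in\mathrm{Ran}\,\one_I(H):\ a_y=0\text{ for all }y\in Y\}.
\end{equation}
We drop the superscript when $Y=\varnothing$.

\begin{lemma}\label{lem:fund}
(Fundamental Lemma) For any $Y\subset\Lambda$ the following hold.
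\begin{enumerate}
\item $\dim\calV^Y\ge N(I)-|Y|$, and $Q^Y\le2X^Y$.
\item For any $y\in\Lambda$ and any values of the other variables, $\int_\R W^Y_y\,du_y\le\pi\delta$.
\end{enumerate}
\end{lemma}

\textit{Proof.} The bound on the dimension is clear. For $\psi\in\calV^Y$, the vector $(H^Y-E)\psi$ is a restriction of $(H-E)\psi$, so its norm is at most $\delta\|\psi\|$. Hence $\langle\psi,A\psi\rangle\le2\|\psi\|^2$, where $A=1+\delta^{-2}(H^Y-E)^2$. By the Cauchy--Schwarz inequality,
\[
\langle v,\psi\rangle^2\le\langle v,X^Yv\rangle\langle\psi,A\psi\rangle\le2\langle v,X^Yv\rangle\|\psi\|^2
\]
for any $v$. Taking $\psi=Q^Yv$ proves the first statement.

For the second, we may assume $y\notin Y$. Let $G=(H^Y-E-i\delta)^{-1}$, so that $X^Y=\delta\im G$. By the Schur complement formula, the block of $G$ at $y$ is the inverse of
\begin{equation}\label{schur}
\begin{pmatrix}p&u_y+w\\u_y+w&q\end{pmatrix},
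\end{equation}
where $p,q,w$ do not depend on $u_y$. This matrix has negative definite imaginary part. So $pq\ne0$, and the determinant $D(u_y)=pq-(u_y+w)^2$ has no real zeros. By residues, $|\int du_y/D|\le\pi|pq|^{-1/2}$. As $G_{y+}=q/D$ and $G_{y-}=p/D$, we obtain
\[
\int\im G_{y+}\,du_y\le\pi|q/p|^{1/2},\qquad\int\im G_{y-}\,du_y\le\pi|p/q|^{1/2}.
\]
The product of these bounds is $\pi^2$, and the Cauchy--Schwarz inequality completes the proof.\qed

\section{Fixed Energy Estimates}

In this section $0<\delta\le1$ and $|E|\le E_*\equiv M+2+2d\Gamma$. For larger $|E|$ the interval $I$ contains no spectrum. The fundamental lemma controls the products $a_yb_y$ for vectors in $\calV^Y$. We need to show that these products are rarely all small near a position where the vector is large.

\subsection{Degenerate Balls}

\begin{definition}
Let $r\ge1$, $0<\kappa\le1$, and $t\ge0$. The ball $B_r(x)$ is \textbf{$(\kappa,t)$-degenerate} if there is a real vector $\psi$ such that
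\begin{enumerate}
\item $|\psi(x)|\ge\kappa$, and $|\psi(y)|\le1$ for $y\in B_r(x)$,
\item $|((H-E)\psi)(y)|\le t$ for $y\in B_{r-1}(x)$,
\item $\min\{|a_y|,|b_y|\}\le t$ for $y\in B_r(x)$.
\end{enumerate}
\end{definition}

No boundary condition is imposed on $\psi$. Therefore this event depends only on the variables $u_y$ in the ball.

\begin{proposition}\label{prop:ball}
There are $r_0,c_0>0$, depending only on $d$, such that for any fixed $\kappa$, the probability that $B_{r_0}(x)$ is $(\kappa,t)$-degenerate is at most $Ct^{c_0}$.
\end{proposition}

\textit{Proof.} Write $B_r=B_r(x)$, and let $\theta=1/(4d+2)$. Choose an even integer $r_0$ with $(1+\theta)^{r_0/2}>(2r_0+1)^d$. Put $p=(2r_0+1)^d+1$, so that $|B_{r_0}|<p$, and put $c_0=p^{-p}$. We may assume that $0<t^{c_0}<\kappa/2$.

Let $\psi$ be as in the definition. For $y\in B_{r_0}$, let $f_y$ be the component of $\psi(y)$ of larger absolute value. Let the \textit{type} $\sigma_y$ be $+1$ if this component is $a_y$, and $-1$ otherwise. The other component is at most $t$ in absolute value.

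Define $t_j=t^{p^{-j}}$ for $0\le j\le p$. One of the $p$ intervals $(t_{j-1},t_j]$ contains none of the numbers $|f_y|$. For this $j$, put $s=t_j$ and $\Sigma=\{y\in B_{r_0}:|f_y|>s\}$. Then $x\in\Sigma$ and $t\le s^p$, and $|f_y|\le s^p$ outside $\Sigma$. For $y\in\Sigma\cap B_{r_0-1}$, the two equations (\ref{eqs}) become
\begin{align}
(\sigma_y-E)f_y+\gamma\sum_{z\in\Sigma:\ |z-y|=1,\ \sigma_z=\sigma_y}f_z&=O(s^p),\label{det}\\
u_yf_y+\gamma\sum_{z\in\Sigma:\ |z-y|=1,\ \sigma_z\ne\sigma_y}f_z&=O(s^p).\label{ran}
\end{align}
The number of possibilities for $j$, $\Sigma$, and the types is bounded in terms of $d$, so let us fix them. As $s\le t^{c_0}$, it suffices to prove the following claim: the probability that (\ref{det}),(\ref{ran}) have a solution with $s<|f_y|\le1$ on $\Sigma$ is at most $Cs$.

If some $y\in\Sigma\cap B_{r_0-1}$ has no neighbor in $\Sigma$ of the opposite type, then (\ref{ran}) gives $|u_y|\le Cs^{p-1}$, and the claim follows. So assume that every such $y$ has a neighbor of this kind. Let $n_r=|\Sigma\cap B_r|$. Since $n_0=1$ and $n_{r_0}\le(2r_0+1)^d$, there is an odd $r<r_0$ with
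\begin{equation}\label{folner}
n_{r+1}<(1+\theta)n_{r-1}.
\end{equation}
Choose a sign $\sigma$ with $|\sigma-E|\ge1$. Each element of $\Sigma\cap B_{r-1}$ is within distance 1 of an element of $\Sigma\cap B_r$ of type $\sigma$. So there are at least $n_{r-1}/(2d+1)$ elements of the latter kind. Keeping either the even or the odd ones, we obtain a set $T\subset\Sigma\cap B_r$ of positions of type $\sigma$, no two of them adjacent, with $|T|\ge\theta n_{r-1}$. By (\ref{folner}), the set $F=(\Sigma\cap B_{r+1})\setminus T$ satisfies
\begin{equation}\label{dim}
|F|\le n_r-1.
\end{equation}

Cover $[-1,1]^F$ by at most $Cs^{-p|F|}$ cubes of side $s^p$, and suppose that $f|_F$ lies in a given cube. All neighbors in $\Sigma$ of a position of $T$ belong to $F$. Hence (\ref{det}), which involves no random variables, determines $f|_T$ up to $O(s^p)$. Now $f$ is known on $\Sigma\cap B_{r+1}$ up to $O(s^p)$. As $|u_y|\le M$ and $|f_y|>s$, equation (\ref{ran}) confines each $u_y$, $y\in\Sigma\cap B_r$, to a fixed interval of length $O(s^{p-1})$. Summing over the cubes and using (\ref{dim}), we bound the probability by
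\[
Cs^{-p(n_r-1)}s^{(p-1)n_r}=Cs^{p-n_r}\le Cs.\qed
\]

\subsection{Probability Estimates}

The exponent $c_0$ is very small. We improve it by showing that a large degenerate ball contains many disjoint small ones.

Let $e$ be a unit lattice vector, and suppose that $y,y+e\in\Lambda$. Define the \textit{cone} $\calC(y)=B_1(y+e)\setminus\{y\}$. Each $z\in\calC(y)$ has $|z-y|\le2$ and $(z-y)\cdot e\in\{1,2\}$. Evaluating $\chi=(H-E)\psi$ at $y+e$ gives
\begin{equation}\label{cone}
\gamma|\psi(y)|\le C\sum_{z\in\calC(y)}|\psi(z)|+|\chi(y+e)|.
\end{equation}

\begin{proposition}\label{prop:amp}
Given integers $n,K\ge1$, there is an $R=R(d,n,K)$ with the following property. Fix $\gamma_0>0$ and $\kappa$, and let $\gamma\ge\gamma_0$ and $|\Lambda|\ge(2R)^d$. Let $x\in\Lambda$, and let $Y\subset\Lambda$ have at most $n$ elements. Then the probability that $B_R(x)$ is $(\kappa,t)$-degenerate for some choice of $\{u_y\}_{y\in Y}\in[-M,M]^Y$ is at most $Ct^K$.
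\end{proposition}

\textit{Proof.} Put $m=n+\lceil K/c_0\rceil$, $h=2r_0+1$, and $R=2mh$. Some side of $\Lambda$ has at least $2R$ points, so we may choose $e$ with $x+Re\in\Lambda$.

Let $\psi$ be a vector exhibiting the degeneracy. Starting from $x_0=x$, let $x_{i+1}$ maximize $|\psi|$ on $\calC(x_i)$, for $i<(m-1)h$. Since $\Lambda$ is a rectangle and $|x_i-x|\le2i$, the point $x_i+e$ lies in $B_{R-1}(x)$. By (\ref{cone}), $|\psi(x_{i+1})|\ge c|\psi(x_i)|-Ct$. So there is a constant $\kappa'>0$ such that $|\psi(x_i)|\ge\kappa'$ along the whole path, provided $t$ is smaller than a suitable constant, as we may assume.

Each step advances in the direction $e$. Hence the $m$ balls $B_{r_0}(x_{jh})$, $0\le j<m$, are disjoint. They lie in $B_R(x)$, and all of them are $(\kappa',t)$-degenerate. At least $m-n$ of them avoid $Y$, and these are degenerate for the original values of the random variables. There is a bounded number of choices for their centers. By independence and Proposition \ref{prop:ball}, the probability is at most $Ct^{c_0(m-n)}\le Ct^K$.\qed

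\subsection{Counting Eigenfunctions}

Given $R$, put $\nu=(2R+1)^d$ and $\kappa=(8\nu)^{-1/2}$. Let $\tau_x$ be the least $t$ for which $B_R(x)$ is $(\kappa,t)$-degenerate, and define the weights
\begin{equation}
\Omega_y=\sum_{x\in B_R(y)}\tau_x^{-2}.
\end{equation}

\begin{proposition}\label{prop:dim}
If all $\tau_x$ are positive, then for any $Y\subset\Lambda$,
\begin{equation}\label{dimbound}
\dim\calV^Y\le4\sum_{y\in\Lambda}\Omega_y\big(\delta^2+W_y^Y\big).
\end{equation}
\end{proposition}

\textit{Proof.} Let $\Pi_y$ be the projection onto the two sites at $y$. Put
\[
m_y=Q^Y_{y+}+Q^Y_{y-}\le2,\qquad\veps_y=\delta^{-2}\|\Pi_y(H-E)Q^Y\|_{\mathrm{HS}}^2 .
\]
Then $\sum_ym_y=\dim\calV^Y$ and $\sum_y\veps_y\le\dim\calV^Y$. Call $x$ \textit{typical} if $m_x>0$ and
\[
\sum_{y\in B_R(x)}(m_y+\veps_y)\le4\nu m_x .
\]
Summing the opposite inequality, we see that the other positions contribute at most $\frac12\dim\calV^Y$ to $\sum_xm_x$.

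Let $x$ be typical. One of the two diagonal entries of $Q^Y$ at $x$ is at least $m_x/2$. Normalizing the corresponding column gives a unit vector $\psi\in\calV^Y$ with $|\psi(x)|^2\ge m_x/2$. Like every unit vector in $\calV^Y$, it satisfies
\[
|\psi(y)|^2\le m_y,\qquad|((H-E)\psi)(y)|^2\le\delta^2\veps_y,\qquad\min\{|a_y|,|b_y|\}^2\le|a_yb_y|\le2W_y^Y.
\]
The last bound comes from Lemma \ref{lem:fund}. Using $(4\nu m_x)^{-1/2}\psi$ in the definition of degeneracy, we obtain
\[
m_x\tau_x^2\le2\delta^2+2\sum_{y\in B_R(x)}W_y^Y .
\]
Divide by $\tau_x^2$ and sum over typical $x$ to get (\ref{dimbound}).\qed

\subsection{Weak Hopping}

The constant in Proposition \ref{prop:amp} diverges as $\gamma\to0$. For small $\gamma$ we replace that proposition with an explicit lower bound on the products $a_xb_x$.

\begin{proposition}\label{prop:weak}
Let $\gamma\le\frac1{6d}$, $\delta\le\frac14$, $|\Lambda|\ge2$, and $Y\subset\Lambda$. There are random variables $\omega^Y_y\ge\delta$, $y\in\Lambda\setminus Y$, which depend neither on $E$ nor on $\{u_x\}_{x\in Y}$, with the following properties.
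\begin{enumerate}
\item If $0\le E\le E_*$, every unit vector $\psi\in\calV^Y$ satisfies $\|a\|\ge c$ and
\begin{equation}\label{weak}
\sum_{y\notin Y}\omega_y^Ya_y^2\le C\Big(\delta+\sum_{x\in\Lambda}|a_xb_x|\Big).
\end{equation}
\item $P(\omega^Y_y\le t)\le Ct$ for all $t>0$. If $|\Lambda|\ge10^d$, then also $P(\omega^Y_y\le t)\le C\gamma^{-3}t^{3/2}$.
\end{enumerate}
\end{proposition}

\textit{Proof.} Let $\psi\in\calV^Y$ be a unit vector, and write $g=\sum_x|a_xb_x|$. By (\ref{eqs}),
\begin{equation}\label{second}
Ua=(1+E-\gamma J)b+\chi^-,\qquad\|\chi\|\le\delta .
\end{equation}
Hence $\|b\|\le2(M\|a\|+\delta)$. As $\|a\|+\|b\|\ge1$, it follows that $\|a\|\ge(4M+2)^{-1}$.

Put $\eta=\delta+32d^2M\gamma^2$, and let $F$ be the diagonal matrix with entries $F_x=(|u_x|+\eta)^{-1}$. Since $F_x/F_y\le1+M/\eta$, the matrix $\tilde J=\gamma F^{1/2}JF^{-1/2}$ satisfies
\[
\|\tilde J\|^2\le4d^2\gamma^2(1+M/\eta)\le\tfrac19+\tfrac18<\tfrac14 .
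\]
With $\tilde b=F^{1/2}b$ and $\tilde\chi=F^{1/2}\chi^-$, equation (\ref{second}) reads $F^{1/2}Ua=(1+E-\tilde J)\tilde b+\tilde\chi$, and $\|\tilde\chi\|^2\le\delta$. As $F_x|u_x|\le1$, we find that
\[
g\ge\langle F^{1/2}Ua,\tilde b\rangle\ge\tfrac12\|\tilde b\|^2-\sqrt\delta\,\|\tilde b\|\ge\tfrac14\|\tilde b\|^2-\delta .
\]
The same equation gives $\|F^{1/2}Ua\|\le C\|\tilde b\|+\sqrt\delta$. Since $F_x\ge c$, we conclude that
\begin{equation}\label{virial}
\sum_xF_xu_x^2a_x^2+\sum_x(u_x^2a_x^2+b_x^2)\le C(g+\delta).
\end{equation}

For each $y$, choose a direction $e$ with $y+e\in\Lambda$. If $|\Lambda|\ge10^d$, choose it so that $y+5e\in\Lambda$. Let $\calC_j(y)$ be the set of positions reached from $y$ by $j$ successive cone steps in the direction $e$. We use $j=1$, and also $j=3$ when $|\Lambda|\ge10^d$. The sets $\{y\}$, $\calC_1(y)$, $\calC_3(y)$ are disjoint, because $(z-y)\cdot e$ takes the values $0$, $1$ to $2$, and $3$ to $6$ on them. Let $v_j(y)$ be the minimum of $|u_z|$ over $z\in\calC_j(y)\setminus Y$, or $M$ if this set is empty. Applying (\ref{cone}) $j$ times, and recalling that $a_z=0$ on $Y$, we obtain
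\[
\gamma^{2j}v_j(y)^2a_y^2\le C\sum_{z\in\calC_j(y)}(u_z^2a_z^2+b_z^2)+C\sum_{z\in B_5(y)}|\chi(z)|^2 .
\]
Sum this over $y$ and use (\ref{virial}). We obtain (\ref{weak}) with
\begin{equation}
\omega_y^Y=\delta+\frac{u_y^2}{|u_y|+\eta}+\gamma^2v_1(y)^2+\gamma^6v_3(y)^2,
\end{equation}
the last term being omitted if $|\Lambda|<10^d$.

If $\omega_y^Y\le t$, then $t\ge\delta$, and so
\[
|u_y|\le t+\sqrt{t\eta}\le C(t+\gamma\sqrt t),\qquad\gamma v_1(y)\le\sqrt t,\qquad\gamma^3v_3(y)\le\sqrt t .
\]
These three events are independent. The first two occur together with probability at most $C(t+\gamma\sqrt t)\min\{1,\sqrt t/\gamma\}\le2Ct$. The third, when present, contributes a factor $C\gamma^{-3}\sqrt t$.\qed

\section{Proofs of Main Results}

We first prove the counting estimates and deduce Poisson statistics. The last two subsections give the upper and lower bounds on level spacing.

\subsection{Density of States and Minami Estimates}

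\textit{Proof of Theorem \ref{thm:count}.} Since $N(I)\le2|\Lambda|$, we may assume that $I=[E-\delta,E+\delta]$ with $0<\delta\le\frac14$ and $|E|\le E_*$. Write $N=N(I)$. Take $R$ from Proposition \ref{prop:amp} with $K=2n+1$, and put $V_n=(2R)^d$. Then all $\tau_x$ are almost surely positive.

By Lemma \ref{lem:fund}, the right-hand side of (\ref{dimbound}) bounds $\max\{N-j+1,0\}$ for \textit{every} set $Y$ with $|Y|\le j-1$. We apply this for $j=1,\dots,n$ in turn, each time taking for $Y$ the set of summation indices already introduced. With $Y_j=\{y_1,\dots,y_j\}$ and $Y_0=\varnothing$, the result is
\begin{equation}\label{product}
N(N-1)\cdots(N-n+1)\le4^n\sum_{y_1,\dots,y_n}\ \prod_{j=1}^n\Omega_{y_j}\big(\delta^2+W_{y_j}^{Y_{j-1}}\big).
\end{equation}

Fix $y_1,\dots,y_n$. Bound each $\Omega_{y_j}$ by its supremum $\bar\Omega_{y_j}$ over $\{u_y\}_{y\in Y_n}\in[-M,M]^{Y_n}$. By Proposition \ref{prop:amp}, $\E\,\bar\Omega_{y_j}^{\,n}\le C$. Now average over $u_{y_1},u_{y_2},\dots$ in this order. If $y_j\in Y_{j-1}$, the factor $\delta^2+W_{y_j}^{Y_{j-1}}$ equals $\delta^2$, and no average is taken. Otherwise it is the only remaining factor that depends on $u_{y_j}$, and its average is at most $C\delta$ by Lemma \ref{lem:fund}. By H\"older's inequality, each term of (\ref{product}) has expectation at most
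\[
C\delta^n\,\E\prod_j\bar\Omega_{y_j}\le C\delta^n .
\]
This proves (\ref{minami}). The case $n=1$ shows that $\calN$ is Lipschitz.

The bound (\ref{half}) is elementary for $|\Lambda|=1$. So let $|\Lambda|\ge2$, and by symmetry let $E\ge0$. Apply Proposition \ref{prop:weak}, with $Y=\varnothing$, to each vector of an orthonormal basis of $\calV$, and add the results. By the Cauchy--Schwarz inequality and Lemma \ref{lem:fund},
\[
cN\le\sum_yQ_{y+},\qquad\sum_y\omega_yQ_{y+}\le C\sum_x(\delta+W_x).
\]
As $Q_{y+}\le1$, we have
\[
cN\le\big|\{y:\omega_y\le\sqrt\delta\}\big|+C\delta^{-1/2}\sum_x(\delta+W_x).
\]
Both terms have expectation at most $C|\Lambda|\sqrt\delta$.\qed

\subsection{Poisson Statistics}

\textit{Proof of Theorem \ref{thm:poisson}.} We follow Minami's argument \cite{Minami}. Fix $\gamma$; in this proof, constants may depend on it. Let $\Lambda$ have side $L$, and partition it into rectangles $\Lambda_j$ with sides between $L^{1/2}$ and $3L^{1/2}$. Let $\xi$ and $\xi_j$ be the point processes formed by the eigenvalues of $|\Lambda|(H_\Lambda-E)$ and $|\Lambda|(H_{\Lambda_j}-E)$. The $\xi_j$ are independent. By (\ref{minami}), for any bounded interval $I$,
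\[
\max_j\E\,\xi_j(I)\to0,\qquad\sum_j\E\,\xi_j(I)(\xi_j(I)-1)\to0 .
\]
The Poisson limit theorem for sums of independent point processes then shows that $\sum_j\xi_j$ converges to a Poisson process of intensity $\lambda$, provided that $\sum_j\E\,\xi_j(I)\to\lambda|I|$ for all such $I$. So it suffices to prove for $\phi\in L^1(\R)$ that
\begin{equation}\label{poissongoal}
\E\Big|\xi(\phi)-\sum_j\xi_j(\phi)\Big|\to0,\qquad\E\,\xi(\phi)\to\calN'(E)\int\phi .
\end{equation}
By (\ref{minami}) with $n=1$, these expressions are bounded by $C\|\phi\|_1$. Hence we may take $\phi(t)=\im(t-\zeta)^{-1}$ with $\im\zeta>0$, as these functions span a dense subspace of $L^1$.

Put $z=E+\zeta/|\Lambda|$ and $m_D(x)=\im\tr[(H_D-z)^{-1}]_{xx}$. Then $\xi(\phi)=|\Lambda|^{-1}\sum_{x\in\Lambda}m_\Lambda(x)$, and similarly for $\xi_j$. Let $\ell=\lceil\log^2L\rceil$. Suppose that $x\in D\subset D'$, with $D\subset\Lambda$ and $\mathrm{dist}(x,D'\setminus D)\ge\ell$. The resolvent identity, the trivial bound $1/\im z$ on resolvents, and (\ref{fm}) give
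\begin{equation}\label{compare}
\E|m_{D'}(x)-m_D(x)|\le C|\Lambda|(\im z)^{-5/3}e^{-\ell}=o(1).
\end{equation}
So if $x\in\Lambda_j$ is at distance at least $\ell$ from $\Z^d\setminus\Lambda_j$, then $m_\Lambda(x)$, $m_{\Lambda_j}(x)$, and $m_{\Z^d}(x)$ agree up to $o(1)$ in mean.

The remaining positions form a fraction $O(\ell L^{-1/2})$ of $\Lambda$. For these, let $D'$ be $\Lambda$ or $\Lambda_j$, and let $D$ be its intersection with the cube of side $2\ell+1$ centered at $x$. By (\ref{compare}) and (\ref{minami}) for $D$,
\[
\E\,m_{D'}(x)\le o(1)+\E\im\tr(H_D-z)^{-1}\le C\ell^d .
\]
Thus their total contribution tends to zero. Finally, $\E\,m_{\Z^d}(x)=\int\im(t-z)^{-1}d\calN(t)\to\pi\calN'(E)$, by Fatou's theorem on nontangential limits. This proves (\ref{poissongoal}).\qed

\subsection{Level Spacing}

\textit{Proof of Theorem \ref{thm:upper}.} We may assume that $\delta\le\frac14$. Then we may also assume that $|\Lambda|\ge2$, since $\Delta\ge2$ for a single position. Write $N_E=N([E-\delta,E+\delta])$. If $\Delta<\delta$, then $N_E\ge2$ for all $E$ in an interval of length $\delta$. By the symmetry of the spectrum,
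\begin{equation}\label{cover}
\delta\,P(\Delta<\delta)\le2\int_0^{E_*}P(N_E\ge2)\,dE .
\end{equation}
For $\gamma\ge\frac1{6d}$ and $|\Lambda|\ge V_2$, we insert (\ref{minami}) with $n=2$ and obtain $P(\Delta<\delta)\le C|\Lambda|^2\delta$.

Now let $\gamma\le\frac1{6d}$, and suppose that $N_E\ge2$. For each $x$, the space $\calV^{\{x\}}$ contains a unit vector $\psi$. By Proposition \ref{prop:weak} and the Cauchy--Schwarz inequality,
\[
c\le\|a\|^4\le C\Big(\delta+\sum_{z}|a_zb_z|\Big)\sum_{y\ne x}\frac{a_y^2}{\omega_y^{\{x\}}}.
\]
Lemma \ref{lem:fund} gives $|a_zb_z|\le2W_z$, because $\psi\in\calV$. It also gives $a_y^2\le2X^{\{x\}}_{y+}$. Hence
\begin{equation}
1\le C\,Z_x\sum_z(\delta+W_z),\qquad\text{where}\quad Z_x=\sum_{y\ne x}\frac{X^{\{x\}}_{y+}}{\omega_y^{\{x\}}}.
\end{equation}
This holds for every $x$. Averaging it over $x$ with weights proportional to $\delta+W_x$, we find that
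\begin{equation}
\one_{\{N_E\ge2\}}\le C\sum_x(\delta+W_x)Z_x .
\end{equation}
As $Z_x$ does not depend on $u_x$, Lemma \ref{lem:fund} implies that $P(N_E\ge2)\le C\delta\sum_x\E\,Z_x$. Next, $\omega_y^{\{x\}}$ does not depend on $E$, and $\int_\R X^{\{x\}}_{y+}\,dE=\pi\delta$ by the spectral theorem. Therefore (\ref{cover}) becomes
\begin{equation}
P(\Delta<\delta)\le C\delta\sum_{x\ne y}\E\,\frac1{\omega_y^{\{x\}}}=C\delta\sum_{x\ne y}\int_\delta^\infty P\big(\omega_y^{\{x\}}\le t\big)\frac{dt}{t^2}.
\end{equation}
By Proposition \ref{prop:weak}, each integral is at most $1+C\log(1/\delta)$, and (\ref{upperall}) follows. If $|\Lambda|\ge10^d$, each integral is at most
\[
1+C\int_\delta^1\min\{1,\gamma^{-3}\sqrt t\}\frac{dt}t\le C\log\Big(2+\frac1{\max\{\delta,\gamma^6\}}\Big)\le C\log\Big(2+\frac1{\gamma+\delta}\Big).
\]
This proves (\ref{upper}), with $V=\max\{V_2,10^d\}$.\qed

\textit{Remark 1.} The proof gives a very large value of $V_2$. For the finitely many shapes of rectangle with $|\Lambda|<V_2$, we make no claim about level spacing when $\gamma>\frac1{6d}$.

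\subsection{Lower Bound}

\textit{Proof of Theorem \ref{thm:lower}.} We construct approximate eigenfunctions in the two halves of $\Lambda$, and then apply the second moment method. Let $L$ be the number of points on the longest side. Cut that side in the middle to obtain rectangles $\Lambda^1,\Lambda^2$, with independent Hamiltonians $H_1,H_2$. Let $\Theta^i$ be the set of positions of $\Lambda^i$ at distance at least $L/5$ from the other half. Then $|\Theta^i|\ge|\Lambda|/5$. Put $\veps=\delta/7$ and
\[
\mathcal E=\big\{E\in5\veps\Z:\ (\gamma+\delta)^{1/2}\le E-1\le\tfrac1{16}\big\},\qquad s_E=\sqrt{E-1}.
\]
Note that $\gamma+\delta$ is much smaller than $s_E^2$ for $E\in\mathcal E$.

Let $x\in\Theta^i$ and $E\in\mathcal E$. When $H_i^{\{x\}}-E$ is invertible, there are a unique vector $\psi$ on $\Lambda^i$ and a unique number $f=f_{x,E}$ such that
\begin{equation}\label{fdef}
a_x=1,\qquad(H_i-E)\psi=f\,e_{x+}.
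\end{equation}
Here $e_{x+}$ is the basis vector of the site $x+$. We have
\begin{equation}\label{fderiv}
f=\frac{\det(H_i-E)}{\det(H_i^{\{x\}}-E)}=\langle\psi,(H_i-E)\psi\rangle,\qquad\frac{\partial f}{\partial u_y}=2a_yb_y .
\end{equation}
The last identity holds because $a_x$ is constant. Let $A_{x,E}$ be the event that $H_i^{\{x\}}-E$ is invertible and
\begin{equation}\label{event}
|f|\le\veps,\qquad\sum_{y\ne x}e^{|y-x|}|\psi(y)|\le\gamma^{1/2}.
\end{equation}

On this event, $\psi$ extended by zero satisfies $\|(H-E)\psi\|\le\veps+e^{1-L/5}\le2\veps$, and $\|\psi\|\ge1$. Suppose that $A_{x,E}$ and $A_{x',E}$ both occur, with $x\in\Theta^1$ and $x'\in\Theta^2$. The two vectors are orthogonal, so $\|(H-E)\phi\|\le3\veps\|\phi\|$ on their span. Hence $H$ has two eigenvalues in $[E-3\veps,E+3\veps]$, and $\Delta<\delta$. Thus
\begin{equation}\label{Zdef}
P(\Delta<\delta)\ge P(Z>0),\qquad Z=\sum_{E\in\mathcal E}S_E^1S_E^2,\qquad S^i_E=\sum_{x\in\Theta^i}\one_{A_{x,E}}.
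\end{equation}

\textit{First moment.} Let $G'=(H_{\Lambda^i\setminus\{x\}}-E)^{-1}$. This exists almost surely, since the determinant is a nonzero polynomial in the random variables. Put
\[
\Xi=\sum_{z:\,|z-x|=1}\ \sum_{y\ne x}e^{|y-x|}|G'_{yz}| .
\]
By (\ref{fm}), $\E\,\Xi^{1/3}\le C$. So for small $\gamma$ the event $\Xi\le\gamma^{-1/4}$ has probability at least $\frac12$. It does not depend on $u_x$. On this event, the Schur complement of $H_i-E$ onto the position $x$ has the form (\ref{schur}), with real entries
\[
p=-s_E^2+O(\gamma),\qquad q=-2-s_E^2+O(\gamma),\qquad w=O(\gamma).
\]
Since $q\ne0$, the matrix $H_i^{\{x\}}-E$ is invertible. We have $b_x=-(u_x+w)/q\in[-1,1]$ and $f=p-(u_x+w)^2/q$. For $y\ne x$ we have $\psi(y)=-\gamma\sum_zG'_{yz}\psi(x)$, so the second condition in (\ref{event}) holds. The first holds when $|(u_x+w)^2-pq|\le\veps|q|$. As $s_E^2\le pq\le3s_E^2$, this is true for $u_x$ in a subinterval of $[-1,1]$ of length at least $c\veps/s_E$. Therefore
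\begin{equation}\label{first}
P(A_{x,E})\ge c\veps/s_E .
\end{equation}

\textit{Second moment.} On $A_{x,E}$, the two components of (\ref{fdef}) at $x$ read
\[
u_xb_x=s_E^2+O(\gamma+\delta),\qquad(2+s_E^2)b_x=u_x+O(\gamma).
\]
They imply that $s_E/2\le|b_x|\le s_E$. By (\ref{fderiv}) and (\ref{event}),
\begin{equation}\label{partials}
|\partial f/\partial u_x|\ge s_E,\qquad|\partial f/\partial u_y|\le\gamma\quad\text{for }y\ne x .
\end{equation}
With the other variables fixed, an equation $f=v$ is a polynomial equation of degree at most 2 in $u_x$. So a change of variables gives
\begin{equation}\label{single}
P(A_{x,E})\le C\veps/s_E .
\end{equation}

Next, let $x\ne x'$ be in $\Theta^i$, and let $E,E'\in\mathcal E$ be arbitrary. Fix all variables except $u_x,u_{x'}$, and consider the map $(u_x,u_{x'})\mapsto(f_{x,E},f_{x',E'})$. On $A_{x,E}\cap A_{x',E'}$, its Jacobian is at least $s_Es_{E'}-\gamma^2\ge s_Es_{E'}/2$ in absolute value, by (\ref{partials}). The preimages of a point in this set are nondegenerate solutions of two polynomial equations of degree at most 4. By B\'ezout's theorem there are at most 16 of them. The area formula gives
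\begin{equation}\label{double}
P(A_{x,E}\cap A_{x',E'})\le C\veps^2/(s_Es_{E'}).
\end{equation}

Finally, the events $A_{x,E}$ and $A_{x,E'}$ are disjoint for $E\ne E'$. Indeed, if both occur, the corresponding vectors satisfy $\langle\psi,\psi'\rangle\ge1-\frac1{16}-\gamma>\frac12$. But (\ref{fdef}) gives $(E-E')\langle\psi,\psi'\rangle=f'-f$, which forces $|E-E'|\le4\veps$.

Put $\mu_E=|\Lambda|\veps/s_E$ and $\mu=\sum_{E\in\mathcal E}\mu_E^2$. From (\ref{first}), (\ref{single}), (\ref{double}), and the disjointness just shown,
\[
\E\,S_E^i\ge c\mu_E,\qquad\E\,S_E^iS_{E'}^i\le C\big(\one_{E=E'}\,\mu_E+\mu_E\mu_{E'}\big).
\]
The two halves are independent, so $\E\,Z\ge c\mu$ and $\E\,Z^2\le C(\mu+\mu^2)$. Hence
\[
P(Z>0)\ge(\E\,Z)^2/\E\,Z^2\ge c\min\{1,\mu\}.
\]
The theorem now follows from (\ref{Zdef}), since
\[
\mu=|\Lambda|^2\veps^2\sum_{E\in\mathcal E}\frac1{E-1}\ge c|\Lambda|^2\delta\log\frac1{\gamma+\delta}.\qed
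\]

\textit{Remark 2.} The last sum shows where the logarithm comes from. Without hopping, the density of states behaves like $(E-1)^{-1/2}$ above $E=1$, and its square just fails to be integrable. The hopping cuts off this divergence at a power of $\gamma$.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{APSSS} M.~Aizenman, R.~Peled, J.~Schenker, M.~Shamis, and S.~Sodin. Matrix regularizing effects of Gaussian perturbations. \textit{Commun. Contemp. Math.} 19 (2017), 1750028.

\bibitem{CGK} J.-M.~Combes, F.~Germinet, and A.~Klein. Generalized eigenvalue-counting estimates for the Anderson model. \textit{J. Stat. Phys.} 135 (2009), 201--216.

\bibitem{DE} A.~Dietlein and A.~Elgart. Level spacing and Poisson statistics for continuum random Schr\"odinger operators. \textit{J. Eur. Math. Soc.} 23 (2021), 1257--1293.

\bibitem{ES} A.~Elgart and D.~Schmidt. Eigenvalue counting inequalities, with applications to Schr\"odinger operators. \textit{J. Spectr. Theory} 5 (2015), 251--278.

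\bibitem{ESS} A.~Elgart, M.~Shamis, and S.~Sodin. Localisation for non-monotone Schr\"odinger operators. \textit{J. Eur. Math. Soc.} 16 (2014), 909--924. arXiv:1201.2211.

\bibitem{EH} L.~Erd\H{o}s and D.~Hasler. Anderson localization for random magnetic Laplacian on $\Z^2$. arXiv:1101.2139.

\bibitem{Imbrie} J.~Z.~Imbrie. On many-body localization for quantum spin chains. \textit{J. Stat. Phys.} 163 (2016), 998--1048.

\bibitem{IM} J.~Z.~Imbrie and R.~Mavi. Level spacing for non-monotone Anderson models. \textit{J. Stat. Phys.} 162 (2016), 1451--1484. arXiv:1506.06692.

\bibitem{KMM} W.~Kirsch, B.~Metzger, and P.~M\"uller. Random block operators. \textit{J. Stat. Phys.} 143 (2011), 1035--1054.

\bibitem{KM} A.~Klein and S.~Molchanov. Simplicity of eigenvalues in the Anderson model. \textit{J. Stat. Phys.} 122 (2006), 95--99.

\bibitem{Klopp95} F.~Klopp. Localization for some continuous random Schr\"odinger operators. \textit{Commun. Math. Phys.} 167 (1995), 553--569.

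\bibitem{Klopp11} F.~Klopp. Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime. \textit{Commun. Math. Phys.} 303 (2011), 233--260.

\bibitem{LZ} L.~Li and L.~Zhang. Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle. \textit{Duke Math. J.} 171 (2022), 327--415.

\bibitem{Minami} N.~Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. \textit{Commun. Math. Phys.} 177 (1996), 709--725.

\bibitem{TV} M.~Tautenhahn and I.~Veseli\'c. Minami's estimate: beyond rank one perturbation and monotonicity. \textit{Ann. Henri Poincar\'e} 15 (2014), 737--754.

\end{thebibliography}
\end{footnotesize}
\end{document}
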